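# Spectral gap decomposition by subtraction: a short proof of Qin's sandwich theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin's sandwich theorem unifies several spectral gap decompositions for Markov chains. We prove it without computing any of the Dirichlet forms that it compares. We subtract a multiple of one kernel from the other and observe that the Rayleigh quotient of the difference is largest at the constant function. The proof consists of three one-line computations. It gives the same constants and does not use reversibility.

## 1. The theorem

All Hilbert spaces are real. For a bounded operator $K$, put

$$
\mathcal E_K(f)=\|f\|^2-\langle f,Kf\rangle,
\qquad
\operatorname{Gap}(K)=\inf_{\|f\|=1}\mathcal E_K(f).
$$

If $K$ is a Markov kernel with invariant law $\rho$, the infimum is over the mean-zero subspace $L_0^2(\rho)$.

Let $\tilde\pi(dy,dz)=\varpi_z(dy)\,\varpi(dz)$ be a probability measure on a product $\mathsf Y\times\mathsf Z$ of measurable spaces. We make three assumptions.

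**(A)** $P$ is a linear map from a Hilbert space $\mathcal H$ into $L^2(\tilde\pi)$, with $\|Pf\|\le\|f\|$ for all $f$.

**(B)** $Q$ is a Markov kernel on $\mathsf Y\times\mathsf Z$ that leaves $\tilde\pi$ invariant. The $Q_z$ are Markov kernels on $\mathsf Y$, with $Q_z(y,B)$ measurable in $(y,z)$. For $\varpi$-a.e. $z$, the kernel $Q_z$ leaves $\varpi_z$ invariant.

**(C)** There is $c_0\in(0,1]$ such that, for $\tilde\pi$-a.e. $(y,z)$ and every measurable $B\subseteq\mathsf Y$,

$$
Q\big((y,z),(B\setminus\{y\})\times\{z\}\big)\ \ge\ c_0\,Q_z(y,B\setminus\{y\}).
$$

As in [8], condition (C) presupposes that singletons are measurable.

Define two more $\tilde\pi$-invariant Markov kernels by

$$
\hat Q\big((y,z),d(y',z')\big)=Q_z(y,dy')\,\delta_z(dz'),
\qquad
\Pi\big((y,z),d(y',z')\big)=\varpi_z(dy')\,\delta_z(dz'),
$$

and set

$$
S=P^*QP,\qquad \hat S=P^*\hat QP,\qquad \bar S=P^*\Pi P.
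$$

**Theorem.** *Assume (A)–(C). Let $\kappa\in[0,1]$, and suppose that $\operatorname{Gap}(Q_z)\ge\kappa$ for $\varpi$-a.e. $z$. Then, for every $f\in\mathcal H$,*

$$
\mathcal E_S(f)\ \ge\ c_0\,\mathcal E_{\hat S}(f)\ \ge\ c_0\,\kappa\,\mathcal E_{\bar S}(f).
\tag{1}
$$

*In particular, $\operatorname{Gap}(S)\ge c_0\operatorname{Gap}(\hat S)\ge c_0\,\kappa\operatorname{Gap}(\bar S)$.*

Qin's main result [8, Theorem 13 and Corollary 14] is the case in which $\mathcal H=L_0^2(\pi)$, the map $P$ takes values in $L_0^2(\tilde\pi)$, and $S$, $Q$ and the $Q_z$ are reversible Markov kernels. Hypotheses (H1)–(H3) of [8] imply (A) and (B), and (H4) is (C). The operator written $E^*E$ there is $\Pi$. The theorem above therefore contains both of Qin's inequalities, for every test function and on general state spaces.

## 2. Previous work and what is new

The case of a finite partition is due to Caracciolo, Pelissetto and Sokal [2], and was published by Madras and Randall [6], who also treated overlapping covers. Andrieu, Lee and Vihola [1] proved the case of hybrid data augmentation. Qin, Ju and Wang [10] proved the case of random-scan hybrid Gibbs samplers.

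Qin [8] found the general statement. That paper shows that it yields all these results, the variance conservation bound of Chen and Eldan [3], and new bounds for hybrid hit-and-run. The 2026 papers [4, 9] develop related weak Poincaré inequalities.

The proof in [8] is the only proof of the full theorem that I know. It splits each Dirichlet form into a term measuring the norm lost under $P$ and an integral of squared increments. It then compares those integrals, disintegrates them over $z$, and reassembles the pieces.

**What is new is a shorter proof, which estimates only the differences $Q-c_0\hat Q$ and $\hat Q-\kappa\Pi$.** It needs no decomposition of a Dirichlet form and no auxiliary lemma. The weaker hypotheses are a minor by-product.

The proof adapts two classical devices, and both are proved in full below.

- Adding a multiple of the identity to a difference of kernels, so as to obtain a Markov kernel, comes from Tierney's proof [13] of Peskun's ordering [7].
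- Subtracting the gap times the stationary projection comes from the analysis of graph products by Rozenman and Vadhan [12] and by Reingold, Trevisan and Vadhan [11]. A one-sided comparison of this kind also appears in León and Perron [5].

## 3. The proof

The operator $Q-c_0\hat Q$ multiplies constants by $1-c_0$, and $\hat Q-\kappa\Pi$ multiplies constants by $1-\kappa$. We show that no function has a larger Rayleigh quotient. That is, for $(K,L,c)=(Q,\hat Q,c_0)$ and for $(K,L,c)=(\hat Q,\Pi,\kappa)$,

$$
\langle h,(K-cL)h\rangle\ \le\ (1-c)\|h\|^2
\qquad\text{for all } h\in L^2(\tilde\pi).
\tag{2}
$$

**Why (2) suffices.** By the definition of $\mathcal E$, then (2), then (A),

$$
\mathcal E_{P^*KP}(f)-c\,\mathcal E_{P^*LP}(f)
=(1-c)\|f\|^2-\langle Pf,(K-cL)Pf\rangle
\ \ge\ (1-c)\big(\|f\|^2-\|Pf\|^2\big)\ \ge\ 0.
$$

The two choices of $(K,L,c)$ give the two inequalities in (1).

**The first difference.** The signed kernel $M=Q-c_0\hat Q+c_0I$ has total mass one and preserves $\tilde\pi$. It is also nonnegative. Indeed, let $w=(y,z)$ be a point at which (C) holds, and let $G\subseteq\mathsf Y\times\mathsf Z$ be measurable, with section $G_z=\{y':(y',z)\in G\}$. Then

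$$
c_0\hat Q(w,G)\ \le\ c_0\,Q_z(y,G_z\setminus\{y\})+c_0\mathbf 1_G(w)\ \le\ Q(w,G)+c_0\mathbf 1_G(w).
$$

So $M(w,\cdot)$ is a probability measure for a.e. $w$. Integrating Jensen's inequality $(Mh)^2\le M(h^2)$ gives $\|Mh\|\le\|h\|$. Hence $\langle h,Mh\rangle\le\|h\|^2$, which is (2).

**The second difference.** Fix $z$ outside a null set, and write $h(\cdot,z)=m+g$, with $m$ constant and $g\in L_0^2(\varpi_z)$. On this fibre, $(\hat Q-\kappa\Pi)h$ equals $(1-\kappa)m+Q_zg$. By invariance, $Q_zg$ has mean zero. Since $\operatorname{Gap}(Q_z)\ge\kappa$,

$$
\big\langle m+g,\ (1-\kappa)m+Q_zg\big\rangle_{\varpi_z}
=(1-\kappa)m^2+\langle g,Q_zg\rangle_{\varpi_z}
\ \le\ (1-\kappa)\,\|m+g\|_{\varpi_z}^2 .
$$

Integrating against $\varpi(dz)$ gives (2).

This proves (1). Taking infima over unit vectors $f$ gives the bounds on the gaps. $\qquad\blacksquare$

## 4. Comparison with the earlier proof

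The proof in [8] is also elementary, so the gain is one of economy. That proof runs through Lemma 9 (proved in Appendix B.1), Lemma 12 and Theorem 13, with nineteen displayed lines of calculation. Three of its ingredients are no longer needed.

1. **The squared-increment formula.** Both lemmas of [8] rest on
$$\mathcal E_K(h)=\tfrac12\iint\rho(dw)\,K(w,dw')\,[h(w')-h(w)]^2,$$
which is applied to $Q$, to $\hat Q$ and to each $Q_z$. We never use it.

2. **The decomposition identity.** Lemma 12 of [8] states that
$$\mathcal E_{\hat S}(f)=\|f\|^2-\|Pf\|^2+\int\mathcal E_{Q_z}(Pf_z-\varpi_zPf_z)\,\varpi(dz),$$
where $Pf_z=Pf(\cdot,z)$. The term $\|f\|^2-\|Pf\|^2$ is carried through all three proofs there. Here $P$ occurs in a single line, and the two estimates (2) do not involve it.

3. **The reconstruction of $\mathcal E_{\bar S}$.** After applying the local gap bounds, [8] expands the integrated conditional variance and recombines it with the lost norm, in a five-line calculation. Here $\kappa\Pi$ is subtracted at the start. Constants and mean-zero functions then obey the same bound $1-\kappa$, so nothing has to be recombined.

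Nor has the work been moved into a stronger intermediate statement. The two instances of (2) are just the two comparisons of the theorem for $P=I$.

## 5. The companion results

This section is not needed for the theorem. In [8], the decomposition identity is also used for a reverse comparison, for the resulting norm bound, and for a weak Poincaré inequality. All three follow from the fibre computation in Section 3, so the identity can be dropped there too. We assume (A) and (B), and keep the notation $h(\cdot,z)=m+g$.

**Reverse comparison** [8, Proposition 17]. Let $\kappa'\in[0,1]$, and suppose that $\langle g,Q_zg\rangle\ge(\kappa'-1)\|g\|^2$ on $L_0^2(\varpi_z)$ for a.e. $z$. Put $c=2-\kappa'$. With $c$ in place of $\kappa$, the fibre inequality is reversed, so

$$
\langle h,(\hat Q-c\Pi)h\rangle\ge(1-c)\|h\|^2 .
$$

Take $h=Pf$. Since $1-c\le0$, the right side is at least $(1-c)\|f\|^2$. Hence $\mathcal E_{\hat S}(f)\le(2-\kappa')\,\mathcal E_{\bar S}(f)$.

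**Norm bound** [8, Corollary 18]. Suppose that $Q_z$ has norm at most $1-\kappa$ on $L_0^2(\varpi_z)$ for a.e. $z$. Then

$$
\|(1-\kappa)m+Q_zg\|^2=(1-\kappa)^2m^2+\|Q_zg\|^2\le(1-\kappa)^2\|m+g\|^2,
$$

so $\|\hat Q-\kappa\Pi\|\le1-\kappa$. For any two contractions $P_1,P_2:\mathcal H\to L^2(\tilde\pi)$, the triangle inequality gives

$$
1-\|P_1^*\hat QP_2\|\ \ge\ \kappa\,\big(1-\|P_1^*\Pi P_2\|\big).
$$

This is the argument of [11, 12] in the present setting. Qin's bound is the case $P_1=P_2$.

**Weak Poincaré inequality** [8, Lemma 22]. Write $\|\cdot\|_{\rm osc}$ for essential supremum minus essential infimum. Let $\mathcal H=L_0^2(\pi)$, assume (C), and suppose that $\|Pf\|_{\rm osc}\le\|f\|_{\rm osc}$. Fix $u\ge1$, and suppose that, for a measurable $\alpha\ge0$, a.e. $z$ and all $g\in L_0^2(\varpi_z)$,

$$
\|g\|^2\le u\,\mathcal E_{Q_z}(g)+\alpha(z,u)\,\|g\|_{\rm osc}^2 .
$$

The fibre inequality then holds with $\kappa=1/u$ and the extra term $u^{-1}\alpha(z,u)\|g\|_{\rm osc}^2$ on its right side. For $h=Pf$ and a.e. $z$, we have $\|g\|_{\rm osc}\le\|h\|_{\rm osc}\le\|f\|_{\rm osc}$. The rest of Section 3 is unchanged and gives

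$$
\mathcal E_{\bar S}(f)\ \le\ \frac{u}{c_0}\,\mathcal E_S(f)+\|f\|_{\rm osc}^2\int\alpha(z,u)\,\varpi(dz).
$$
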